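\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\iu}{\mathrm{i}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\T}{\mathrm{T}}
\newcommand{\hf}{\tfrac12}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{Finite-past prediction of multivariate\\ fractional Brownian motion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Molchan--Golosov representation writes fractional Brownian motion as an explicit Volterra transform of a Brownian motion with the same filtration. It underlies the known formulae for prediction from a finite record and for likelihoods. No such formula appears to be known for a vector-valued process whose components are dependent and have different Hurst indices. The difficulty is a non-commutative Wiener--Hopf factorisation of a matrix of gamma functions.

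We carry out this factorisation for every operator fractional Brownian motion of full rank. The Volterra kernel and its inverse are fractional integrals of a single solution of a Fuchsian system with three singular points. For bivariate fractional Brownian motion everything is in closed form: the solution is built from products of two Gauss hypergeometric functions, and the constants are ratios of gamma functions. In higher dimensions the coefficients of the system are characterised by finitely many equations, which we show have an essentially unique solution. We deduce the prediction law, the fundamental martingale and the Fisher information for a linear drift. In the bivariate case we also determine when one component helps to forecast the other.
\end{abstract}

\section{Introduction}

Let $X=(X_t)_{t\in\RR}$ be a centred Gaussian process in $\RR^n$ which has stationary increments and is continuous in probability. It is called an \emph{operator fractional Brownian motion} (ofBm) with exponent $H$, a real $n\times n$ matrix, if $(X_{ct})_{t\in\RR}$ has the law of $(c^HX_t)_{t\in\RR}$ for every $c>0$. We always assume that the eigenvalues of $H$ have real parts in $(0,1)$. Scalars are identified with multiples of the identity matrix $I$, and we put $D=H-\hf$. By \cite[Theorem 3.1]{DP}, there is a non-negative definite Hermitian matrix $P$ such that
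\begin{equation}\label{cov}
\EE[X_tX_s^\T]=\frac1\pi\Re\int_0^\infty\frac{(\e^{\iu tx}-1)(\e^{-\iu sx}-1)}{x^2}\,x^{-D}Px^{-D^\T}\dd x .
\end{equation}
Here and below, real and imaginary parts of matrices are taken entrywise. We say that $X$ has \emph{full rank} if $P$ is positive definite, and we consider only this case.

When $H=\operatorname{diag}(H_1,\dots,H_n)$, the process is the \emph{multivariate fractional Brownian motion} of \cite{LPS,ACLP}. Full rank then means that the cross-covariance parameters lie in the interior of their admissible set. The process is time-reversible precisely when $P$ is real.

Write $\mathcal F_t$ for the completion of $\sigma(X_s:0\le s\le t)$. A representation
\begin{equation}\label{volterra}
X_t=\int_0^tK(t,s)\dd W_s,\qquad t\ge0,
\end{equation}
by a standard $n$-dimensional Brownian motion $W$ is \emph{canonical} if $W$ generates the filtration $(\mathcal F_t)_{t\ge0}$. Once we know $K$, and know how to recover $W$ from $X$, we know the conditional law of the future given a finite stretch of the past.

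For $n=1$ this problem was solved by Molchan and Golosov \cite{MG}. The prediction formula was obtained by Gripenberg and Norros \cite{GN} and by Nuzman and Poor \cite{NP}; see also \cite{SV}. The fundamental martingale and the Girsanov formula are developed in \cite{NVV}, and the connection with Krein's spectral theory in \cite{DZ}.

Much less is known for $n\ge2$. Didier and Pipiras \cite{DP} give moving averages over the whole line. For a subfamily, called causal in \cite{ACLP}, these are one-sided as in \cite{MVN}, but they still use the noise on all of $(-\infty,t]$. In discrete time, series expansions of finite predictors are given in \cite{IKP} and applied to processes with a common memory parameter. Bibinger, Yu and Zhang \cite{BYZ} show that correlated components with \emph{different} Hurst indices improve forecasts of realised volatility. Their forecasts come from inverting the covariance matrix of a discrete sample, and the continuous-record formula that they quote is the scalar one. We know of no formula for $K$, even for $n=2$, when the components are dependent and $H_1\ne H_2$.

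The reason can be seen from the method of \cite{NP}, which is to factorise the spectral density of the stationary process $\e^{-uH}X_{\e^u}$. The density is a product of two gamma functions and a trigonometric function; see \eqref{Sigma} below. For $n=1$ one simply sorts the factors. For $n\ge2$ they are matrices which do not commute, and each gamma factor stands on the wrong side. General theory \cite{WM} says that a factorisation exists, but does not say what it is.

In this article we find the factorisation. The argument has three parts. First, Liouville's theorem shows that the unknown factor satisfies a difference equation with a rational coefficient of a very special form. This kind of passage between factorisation problems and difference equations goes back to Birkhoff \cite{Birk}. Second, the difference equation is the Mellin transform of a Fuchsian system in Okubo's normal form \cite{Har}. One solution of this system gives the kernel $K$ on one side of a singular point, and gives the inverse kernel on the other side. Third, for $n=2$ the system is a tensor product of two Gauss systems, as in the classical identities of Clausen and Orr \cite{Slater}. Its connection problem can therefore be solved.

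The results are in closed form for bivariate fractional Brownian motion. For general $n$, they parametrise all full-rank ofBms by systems from which the kernels and the covariance can be read off. We prove that this parametrisation is one-to-one and onto, but for $n\ge3$ we do not in general have a closed formula for its inverse.

Section \ref{s:main} sets up the factorisation problem and states the main results. Section \ref{s:diff} studies the difference equation. In Section \ref{s:direct} we construct an ofBm from each system, and in Section \ref{s:converse} we show that every ofBm of full rank arises in this way. Section \ref{s:biv} treats the bivariate case. Section \ref{s:appl} contains the applications to prediction and estimation.

\section{The Lamperti transform and its factorisation}\label{s:main}

We first compute the spectral density and recall how its factors give canonical representations. The main results follow in the third subsection.

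\subsection{The spectral density}

Functions of matrices are defined by the holomorphic functional calculus. Fix $a\in(0,\hf)$ such that the spectrum of $D$ lies in $\{|\Re w|<a\}$. Put
\[
\CC_{1/2}=\{\Re w>\hf\},\qquad L=\{\Re w=\hf\}.
\]
A matrix function $F$ is \emph{real} if $F(\bar w)=\overline{F(w)}$. In that case $F(w)^*=F(1-w)^\T$ on $L$. The Mellin transform $\hat h(w)=\int_0^\infty h(s)s^{w-1}\dd s$ is unitary from $L^2(0,\infty)$ onto $L^2(L,|\mathrm dw|/2\pi)$. It maps $L^2(0,1)$ onto the Hardy space $\mathcal H^2$ of $\CC_{1/2}$. We shall often use Stirling's formula: for a fixed matrix $R$,
\begin{equation}\label{stirling}
\Gamma(w+R)=\Gamma(w)\,w^R\,(I+O(|w|^{-1})),\qquad |w|\to\infty,\ \Re w\ge\hf .
\end{equation}

For a Hermitian matrix $P$ define
\[
P_\pm=\e^{\pm\iu\pi D/2}P\e^{\mp\iu\pi D^\T/2},\qquad \Theta(w)=\Re P_-\sin\pi w-\Im P_-\cos\pi w,
\]
and
\begin{equation}\label{Sigma}
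\Sigma(w)=\frac1\pi\,\Gamma(1-w-D)\,\Theta(w)\,\Gamma(w-D^\T).
\end{equation}

\begin{lemma}\label{l:spec}
The function $V(w)=w^D\Sigma(w)(w^D)^*$ tends to $P_+$ as $\Im w\to+\infty$ along $L$. If $P$ is positive definite, then $V$ is positive definite on $L$, both $V$ and $V^{-1}$ are bounded there, and for $s,t>0$,
\begin{equation}\label{mellincov}
\EE[X_tX_s^\T]=\frac1{2\pi}\int_Lt^{w+D}(w+D)^{-1}\,\Sigma(w)\,\bigl(s^{w+D}(w+D)^{-1}\bigr)^*\,|\mathrm dw| .
\end{equation}
\end{lemma}

\begin{proof}
For $w=\hf+\iu\xi$ we have $\Theta(w)=\hf(\e^{\pi\xi}P_-+\e^{-\pi\xi}\overline{P_-})$ and $|\Gamma(w)|^2=\pi/\cosh\pi\xi$. By \eqref{stirling}, $w^D\Gamma(\bar w-D)/\Gamma(\bar w)\to\e^{\iu\pi D}$ as $\xi\to+\infty$. Together with $V(\bar w)=\overline{V(w)}$, this gives the assertions about $V$. Next, for $w\in L$,
\[
\int_0^\infty\frac{\e^{\iu tx}-1}{\iu x}\,x^{-D}x^{-w}\dd x=\iu\, t^{w+D}(w+D)^{-1}\Gamma(1-w-D)\,\e^{-\iu\pi(w+D)/2}.
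\]
Apply Plancherel's theorem to the integral in \eqref{cov}. Adding the complex conjugate, in which we substitute $w\mapsto\bar w$, gives \eqref{mellincov}.
\end{proof}

In particular, the law of $(X_t)_{t\ge0}$ determines $\Sigma$.

When $P$ is positive definite, the matrix $(\Re P_-)^{-1/2}(\Im P_-)(\Re P_-)^{-1/2}$ is real and skew-symmetric, with norm less than one. It therefore equals $\tan\pi S_0$ for a real skew-symmetric matrix $S_0$. With $M=(\Re P_-)^{1/2}(\cos\pi S_0)^{-1/2}$ we obtain
\begin{equation}\label{Theta}
\Theta(w)=M\sin\bigl(\pi(w-S_0)\bigr)M^\T .
\end{equation}

\subsection{Outer factors and canonical representations}

We use the following form of the Wiener--Masani theorem \cite{WM,RR}. If $V$ is positive definite on $L$ and $V^{\pm1}$ are bounded, then $V=UU^*$ almost everywhere, for some $U$ such that $U^{\pm1}$ are bounded and analytic in $\CC_{1/2}$. The function $U$ is unique up to a constant unitary right factor. If $V$ is real, then the choice with $U(1)$ positive definite is real, by uniqueness.

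Call a real function $\phi$ an \emph{outer factor} of $\Sigma$ if $\phi\phi^*=\Sigma$ almost everywhere on $L$, and if $w^D\phi(w)$ and its inverse are bounded and analytic in $\CC_{1/2}$. By Lemma \ref{l:spec}, outer factors exist, and any two differ by a constant orthogonal right factor.

For a matrix function $g$ on $(0,\infty)$ put $g^\flat(w)=\int_0^\infty g(s)s^{w-1+D}\dd s$. If $g$ is a step function, then \eqref{mellincov} gives
\[
\EE\Bigl|\int g\dd X\Bigr|^2=\frac1{2\pi}\int_L\operatorname{tr}\bigl(g^\flat\,\Sigma\, (g^\flat)^*\bigr)\,|\mathrm dw| .
\]
As usual, the Wiener integral is extended to limits of step functions in the corresponding norm.

\begin{lemma}\label{l:canon}
Let $\phi$ be an outer factor. There is $k\in L^2(0,1)$ with $\hat k(w)=(w+D)^{-1}\phi(w)$, and $X$ has the canonical representation \eqref{volterra} with $K(t,s)=t^Dk(s/t)$. Moreover, if $g$ is supported in $(0,t)$ and $g^\flat\phi=\hat h$ on $L$ for some $h\in L^2(0,t)$, then $\int g\dd X=\int h\dd W$.
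\end{lemma}

\begin{proof}
The function $(w+D)^{-1}\phi(w)$ is $O(|w|^{a-1})$, so it lies in $\mathcal H^2$. The Mellin transform of $K(t,\cdot)$ is $t^{w+D}\hat k(w)$. By \eqref{mellincov}, the map sending the $j$th component of $X_t$ to the $j$th row of $K(t,\cdot)$ extends to a linear isometry.

Since $w^{-2}\hat k(w)^{-1}$ is bounded and analytic, $\hat k$ is an outer function. By the Beurling--Lax theorem \cite{RR} and scaling, the rows of $K(u,\cdot)$, $u\le t$, span a dense subspace of $L^2((0,t);\RR^n)$ for every $t$. The inverse isometry therefore defines a Brownian motion $W$ with the required properties. The last assertion holds for $g=\mathbf 1_{(0,u]}I$, and follows in general by linearity and the density just established.
\end{proof}

\subsection{The hypergeometric system and the main results}

An \emph{admissible pair} $(\Lambda,S)$ consists of a real invertible matrix $\Lambda$ and a real skew-symmetric matrix $S$, both of size $n$. To such a pair we attach
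\[
A=\Lambda D\Lambda^{-1},\qquad B=A+S,\qquad \Omega=A-A^\T+S,
\]
and the following system for two $n\times n$ matrix functions:
\begin{equation}\label{system}
(x-1)\,y'=-y\,(\Omega+\hf)+vB,\qquad x\,v'=yB^\T+v\,(S-\hf).
\end{equation}
We consider the solution on $(0,1)\cup(1,\infty)$ which is given near $x=1$ by
\begin{equation}\label{frob}
(y,v)=|x-1|^{-1/2-\Omega}\sum_{m\ge0}(y_m,v_m)(x-1)^m,\qquad y_0=I,\quad v_0=0 .
\end{equation}
Its coefficients satisfy
\[
(m+\hf-\Omega)v_{m+1}=y_mB^\T+v_mS-(m-\Omega)v_m,\qquad (m-\Omega)y_m+y_m\Omega=v_mB .
\]
These relations determine them uniquely, because $\Omega$ is skew-symmetric and so has imaginary spectrum. The series converges for $|x-1|<1$, since the singularity is regular. Put
\begin{equation}\label{Z}
Z=\frac1{\sqrt\pi}\int_1^\infty y(x)\,\Lambda\, x^{H-2}\dd x\;\Gamma(2-H).
\end{equation}
The integral converges by \eqref{growth} below.

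\begin{theorem}\label{t:kernel}
(i) For every admissible pair the matrix $Z$ is invertible. Put $C=Z^{-1}$ and
\begin{equation}\label{K}
K(t,s)=\frac{\Gamma(H)^{-1}}{\sqrt{\pi s}}\int_s^t(t-u)^{H-1}\,C\,y(u/s)\dd u,\qquad 0<s<t .
\end{equation}
Then \eqref{volterra} is a canonical representation of the full-rank ofBm with exponent $H$ whose matrix $P$ is given by
\begin{equation}\label{Pplus}
P_+=C\,(I+\iu\tan\pi\Omega)\,C^\T .
\end{equation}

\noindent (ii) Every full-rank ofBm with exponent $H$ arises in this way. The pair is unique up to the substitution $(\Lambda,S)\mapsto(Q\Lambda,QSQ^\T)$ with $Q$ orthogonal, and $S$ is orthogonally similar to the matrix $S_0$ in \eqref{Theta}.
\end{theorem}

Thus, for given $H$ and $P$, the $n^2$ real equations \eqref{Pplus} have exactly one solution $(\Lambda,S)$ modulo the orthogonal group. The values of the same functions $y$ and $v$ on $(0,1)$ invert the representation.

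\begin{theorem}\label{t:inverse}
In the setting of Theorem \ref{t:kernel}, put, for $0<s<t$,
\[
g(t,s)=\frac{t^{-A^\T-1/2}}{\sqrt\pi}\int_s^t\bigl(y(u/t)-v(u/t)\bigr)^\T\cos(\pi\Omega)\,C^{-1}(u-s)^{-H}\dd u\;\Gamma(1-H)^{-1}.
\]
Then
\[
\mathcal M_t:=\int_0^tg(t,s)\dd X_s=\int_0^ts^{-A^\T}\dd W_s,\qquad t>0 .
\]
In particular, $\mathcal M$ is a martingale which generates $(\mathcal F_t)_{t\ge0}$, and $W_t=\int_0^ts^{A^\T}\dd\mathcal M_s$.
\end{theorem}

Now let $n=2$ and $H=\operatorname{diag}(H_1,H_2)$ with $H_1>H_2$. After rescaling the components, we may suppose that
\[
P=\begin{pmatrix}1&\gamma\\ \bar\gamma&1\end{pmatrix},\qquad |\gamma|<1 .
\]
The number $|\gamma|^2$ is the coherence of \cite{ACLP}. Put $\epsilon=(H_1-H_2)/2$ and $\mu=(H_1+H_2-1)/2$. Define $\omega,\sigma\in\RR$ and $\chi\in(0,\pi)$ by
\[
\sinh\pi\omega=\frac{\Im(\gamma\e^{\iu\pi\epsilon})}{\sqrt{1-|\gamma|^2}},\qquad
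\sinh\pi\sigma=\frac{\Im(\gamma\e^{-\iu\pi\epsilon})}{\sqrt{1-|\gamma|^2}},\qquad
\cos\chi=\Re(\gamma\e^{\iu\pi\epsilon}),
\]
and set
\[
\nu=\frac{\omega-\sigma}2,\qquad \tau=\frac{\omega+\sigma}2,\qquad \delta=\epsilon+\iu\nu,\qquad \beta=\mu+\iu\tau .
\]
For $|\Re\zeta|<\hf$ and $x>0$, let
\begin{gather*}
f_\zeta(x)={}_2F_1(\bar\zeta,-\zeta;\hf-\iu\omega;1-x),\\
h_\zeta(x)=\frac{\bar\zeta}{\hf-\iu\omega}\;{}_2F_1(1+\bar\zeta,1-\zeta;\tfrac32-\iu\omega;1-x),\\
G(\zeta)=\frac{\Gamma(\hf-\iu\omega)\,\Gamma(1-2\Re\zeta)}{\Gamma(1-\zeta)\,\Gamma(\hf-\iu\omega-\bar\zeta)} .
\end{gather*}
Finally, put $G_1=G(\delta)G(\beta)$, $G_2=G(-\bar\delta)G(\beta)$ and
\[
\lambda_j=\frac{\sqrt\pi}{|G_j|\,\Gamma(1-H_j)\sin\chi},\qquad j=1,2 .
\]
We identify a real row vector $(p,q)$ with the complex number $p+\iu q$. Right multiplication by $J=\bigl(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\bigr)$ is then multiplication by $\iu$.

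\begin{theorem}\label{t:biv}
The bivariate fractional Brownian motion above corresponds to the pair
\[
\Lambda=\begin{pmatrix}\lambda_1&-\lambda_2\nu/|\delta|\\0&\lambda_2\epsilon/|\delta|\end{pmatrix},\qquad S=\sigma J .
\]
For this pair $\Omega=\omega J$, and the rows of $C$ are
\[
c_1=\iu\,\e^{-\iu\chi}\,\overline{G_1}/|G_1|,\qquad c_2=\iu\,\overline{G_1}/|G_1| .
\]
For every row vector $c$, writing $e(x)=c\,|x-1|^{-1/2-\iu\omega}$, we have
\begin{equation}\label{bivsol}
c\,y=e f_\delta f_\beta+x(x-1)\,\overline{e\,h_\delta h_\beta},\qquad
c\,v=(x-1)\bigl(e f_\delta h_\beta+\overline{e\,h_\delta f_\beta}\bigr).
\end{equation}
\end{theorem}

The $j$th row of the kernel is therefore $(\pi s)^{-1/2}\Gamma(H_j)^{-1}\int_s^t(t-u)^{H_j-1}c_jy(u/s)\dd u$, with $c_jy$ given by \eqref{bivsol}. No values of $H_1$, $H_2$ or $H_1+H_2$ are excluded.

\begin{remark}
If $H$ is a scalar, then $A=D$ and $S=\Omega$. By \eqref{Pplus} we may take $C=(\Re P)^{1/2}$ and $\tan\pi\Omega=C^{-1}(\Im P)C^{-1}$. This covers the case $H_1=H_2$, where \eqref{bivsol} remains valid with $\delta=0$. For $n=1$ and $P=1$, the outer factor is $\Gamma(w-D)/\Gamma(w)$ and \eqref{K} is the Molchan--Golosov kernel.

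Theorem \ref{t:biv} also gives closed formulae in any dimension for time-reversible multivariate fractional Brownian motions with two distinct Hurst indices. Indeed, passing to canonical correlations between the two blocks of $P$ splits such a process into independent pieces of dimension at most two.
\end{remark}

\section{A matrix difference equation}\label{s:diff}

Fix an admissible pair. Since $w-A^\T=(w-S)-B^\T$ and $w+A=(w-S)+B$, we have
\begin{equation}\label{N}
N(w):=(w-A^\T)(w-S)^{-1}(w+A)=w+\Omega-B^\T(w-S)^{-1}B .
\end{equation}
This function is analytic and invertible for $\Re w\ge\hf$, and it satisfies $N(-w)^\T=-N(w)$.

As $x\to\infty$, the system \eqref{system} has the form
\[
x\,(y,v)'=(y,v)\bigl(\mathcal A-\hf+O(1/x)\bigr),\qquad \mathcal A=\begin{pmatrix}-\Omega&B^\T\\B&S\end{pmatrix}.
\]
By \eqref{N} and the Schur complement formula, $\det(w-\mathcal A)=\det(w-D)\det(w+D)$. At $x=0$ the residue matrix of the system is diagonalisable, and its eigenvalues have real parts $0$ and $-\hf$. Gronwall's inequality gives
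\begin{equation}\label{growth}
(y,v)=O(x^{a-1/2})\quad(x\to\infty),\qquad (y,v)=O(x^{-1/2})\quad(x\to0),
\end{equation}
locally uniformly in $(A,S)$. We may therefore define
\[
y^+(w)=\int_1^\infty x^{-w-1/2}y(x)\dd x\quad(\Re w>a),\qquad y^-(w)=\int_0^1x^{w-1/2}y(x)\dd x\quad(\Re w>0),
\]
and $v^\pm$ in the same way. Put
\[
Y(w)=\pi^{-1/2}\,\Gamma(w+\hf)\,y^+(w),\qquad E=\pi^{-1/2}\,\Gamma(\hf-\Omega).
\]
The reflection formula gives $EE^\T=(\cos\pi\Omega)^{-1}$. Note also that $w^{\pm\Omega}$ are bounded on $\Re w\ge\hf$.

\begin{lemma}\label{l:Y}
For $\Re w\ge\hf$ the following hold.

\noindent (i) $Y(w+1)=Y(w)N(w)$.

\noindent (ii) The function $Y_1(w)=Y(w)w^{-\Omega}/\Gamma(w)$ and its inverse are bounded, and $Y_1(w)\to E$ as $|w|\to\infty$.

\noindent (iii) We have
\[
(w-A^\T)^{-1}Y(w)^{-1}=\frac{\bigl(y^-(w)-v^-(w)\bigr)^\T\cos\pi\Omega}{\sqrt\pi\,\Gamma(w+\hf)} .
\]
\end{lemma}

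\begin{proof}
(i) The first equation in \eqref{system} can be written as $((x-1)y)'=y(\hf-\Omega)+vB$. Both $(x-1)y$ and $v$ vanish at $x=1$. Multiply this equation and the second equation in \eqref{system} by $x^{-w-1/2}$, and integrate by parts over $(1,\infty)$. We obtain
\[
(w+\hf)\,y^+(w+1)=y^+(w)(w+\Omega)-v^+(w)B,\qquad v^+(w)(w-S)=y^+(w)B^\T .
\]
Eliminating $v^+$ and using \eqref{N} proves (i).

(ii) The leading term of \eqref{frob} contributes $E\,\Gamma(w+\Omega)$ to $Y(w)$, by the beta integral. Watson's lemma then shows that $Y_1(w+m)\to E$ as $m\to\infty$, for each fixed $w$. By (i), $Y_1(w+1)=Y_1(w)T(w)$, where
\[
T(w)=w^\Omega\,w^{-1}N(w)\,(w+1)^{-\Omega}.
\]
This matrix is invertible, and $T(w)^{\pm1}=I+O(|w|^{-2})$ by \eqref{N}. Hence
\[
Y_1(w)=E\lim_{m\to\infty}T(w+m)^{-1}\cdots T(w)^{-1}.
\]
Since $\sum_{m\ge0}|w+m|^{-2}=O(|w|^{-1})$, assertion (ii) follows.

(iii) The same integration by parts over $(0,1)$, with weight $x^{w-1/2}$, gives
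\begin{align}
(w-\hf)\,y^-(w-1)&=y^-(w)(w-\Omega)+v^-(w)B, &&\Re w>1,\notag\\
v^-(w)(w+S)&=-y^-(w)B^\T, &&\Re w>0.\label{vminus}
\end{align}
Thus $\Xi(w)=\pi^{-1/2}y^-(w-1)^\T/\Gamma(w-\hf)$ satisfies $\Xi(w)=N(w)\Xi(w+1)$ for $\Re w>1$. Consequently $Y\Xi$ has period one. The leading term of \eqref{frob} contributes $E^\T\Gamma(w+\Omega)^{-1}$ to $\Xi(w)$. As before, it follows that $Y(w+m)\Xi(w+m)\to EE^\T$. Therefore $Y(w)^{-1}=\Xi(w)\cos\pi\Omega$ for $\Re w>1$. Finally, by (i) and \eqref{N},
\[
(w-A^\T)^{-1}Y(w)^{-1}=\bigl(I+(w-S)^{-1}B\bigr)\,\Xi(w+1)\cos\pi\Omega ,
\]
and the transpose of \eqref{vminus} completes the proof.
\end{proof}

We shall need to evaluate matrix functions at the matrix $1-D$. For $F$ analytic in $\CC_{1/2}$, put
\[
\langle F\rangle=\frac1{2\pi\iu}\oint F(w)(w-1+D)^{-1}\dd w ,
\]
where the contour surrounds the spectrum of $1-D$. This is the unique constant matrix for which $(F(w)-\langle F\rangle)(w-1+D)^{-1}$ is analytic in $\CC_{1/2}$. Hence, for scalar functions $h$ analytic in the right half-plane,
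\begin{equation}\label{ev}
\langle F_1F_2\rangle=\bigl\langle F_1\langle F_2\rangle\bigr\rangle,\qquad \langle h(w)\rangle=h(1-D),\qquad \langle h(w+D)\rangle=h(1).
\end{equation}
In particular, $Z=\langle Y\Lambda\rangle$. It also follows from \eqref{ev} that, for a constant matrix $C_1$,
\begin{equation}\label{normal}
\bigl\langle\Gamma(w+D)^{-1}C_1Y(w)\Lambda\bigr\rangle=I\quad\Longleftrightarrow\quad C_1Z=I .
\end{equation}

\section{From the system to the process}\label{s:direct}

The factorisation itself is contained in the next result.

\begin{proposition}\label{p:direct}
For every admissible pair, $Z$ is invertible. With $C=Z^{-1}$, the function
\begin{equation}\label{phi}
\phi_{\Lambda,S}(w)=\Gamma(w+D)^{-1}\,C\,Y(w)
\end{equation}
is an outer factor of $\Sigma$, where $P$ is the positive definite matrix given by \eqref{Pplus}.
\end{proposition}

\begin{proof}
Continue $Y$ meromorphically to $\CC$ by Lemma \ref{l:Y}(i), and put $\Pi(w)=Y(w)Y(1-w)^\T$. This function is positive definite on $L$. Since $N(-w)^\T=-N(w)$, we have $\Pi(w+1)=-\Pi(w)$. In the strip $|\Re w|\le\hf$,
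\begin{equation}\label{Pi}
\Pi(w)=Y(w+1)N(w)^{-1}Y(1-w)^\T=-R(w)\,\Lambda^{-1}(w-S)(\Lambda^\T)^{-1}R(-w)^\T,
\end{equation}
where $R(w)=Y(w+1)\Lambda(w+D)^{-1}$. The first expression and Lemma \ref{l:Y}(ii) give $\Pi(w)=O(\e^{-\pi|\Im w|})$ as $|\Im w|\to\infty$. Moreover, $R(w)-Z(w+D)^{-1}$ is analytic on the closed strip, because $Z=\langle Y\Lambda\rangle$.

Suppose that $u^\T Z=0$ for some $u\in\RR^n$. By \eqref{Pi}, $u^\T\Pi u$ has no poles in the strip. It is therefore entire and antiperiodic, and it tends to zero as $|\Im w|\to\infty$. So it vanishes identically. Positivity on $L$ forces $u=0$, and hence $Z$ is invertible.

Write $\phi=\phi_{\Lambda,S}$. By the reflection formula,
\begin{align*}
\Theta_1(w)&:=\pi\,\Gamma(1-w-D)^{-1}\phi(w)\phi(1-w)^\T\,\Gamma(w-D^\T)^{-1}\\
&\phantom{:}=\pi^{-1}\sin\bigl(\pi(w+D)\bigr)\,C\,\Pi(w)\,C^\T\sin\bigl(\pi(w-D^\T)\bigr).
\end{align*}
As $CR(w)-(w+D)^{-1}$ is analytic on the strip, so is $\sin(\pi(w+D))CR(w)$. By \eqref{Pi}, $\Theta_1$ is therefore entire. It is real and antiperiodic, and it is $O(\e^{\pi|\Im w|})$. Its Fourier series thus reduces to
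\[
\Theta_1(w)=\Theta'\sin\pi w-\Theta''\cos\pi w
\]
with real matrices $\Theta'$ and $\Theta''$. The symmetry $\Theta_1(1-w)^\T=\Theta_1(w)$ shows that $\Theta'+\iu\Theta''$ is Hermitian. Defining $P$ by $P_-=\Theta'+\iu\Theta''$, we have $\phi\phi^*=\Sigma$ on $L$.

By \eqref{stirling} and Lemma \ref{l:Y}(ii), the function $w^D\phi(w)$ and its inverse are bounded on $\Re w\ge\hf$. Moreover, $w^D\phi(w)=(CE+o(1))w^\Omega$ as $|w|\to\infty$. Let $\Im w\to+\infty$ along $L$. Then $w^\Omega(w^\Omega)^*\to\e^{\iu\pi\Omega}$, and Lemma \ref{l:spec} gives
\[
P_+=CE\,\e^{\iu\pi\Omega}E^\T C^\T=C(I+\iu\tan\pi\Omega)C^\T .
\]
This matrix is positive definite, since $\iu\Omega$ is Hermitian.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:kernel}(i)]
The kernel \eqref{K} satisfies $K(t,s)=t^DK(1,s/t)$. For $\Re w\ge\hf$, Fubini's theorem and the substitution $x=u/s$ give
\begin{align*}
\int_0^1K(1,s)s^{w-1}\dd s&=\frac{\Gamma(H)^{-1}}{\sqrt\pi}\int_0^1(1-u)^{H-1}u^{w-1/2}\dd u\;C\,y^+(w)\\
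&=\Gamma(w+1+D)^{-1}CY(w)=(w+D)^{-1}\phi_{\Lambda,S}(w).
\end{align*}
Now apply Proposition \ref{p:direct} and Lemma \ref{l:canon}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:inverse}]
We have
\[
\int_0^u(u-s)^{-H}s^{w-1+D}\dd s=u^{w-1/2}\,\frac{\Gamma(1-H)\Gamma(w+D)}{\Gamma(w+\hf)} .
\]
By Fubini's theorem and Lemma \ref{l:Y}(iii), for $w\in L$,
\[
g(1,\cdot)^\flat(w)=(w-A^\T)^{-1}Y(w)^{-1}C^{-1}\Gamma(w+D)=(w-A^\T)^{-1}\phi_{\Lambda,S}(w)^{-1}.
\]
Since $g(t,s)=t^{-A^\T}g(1,s/t)t^{-D}$, it follows that
\[
g(t,\cdot)^\flat(w)\,\phi_{\Lambda,S}(w)=t^{w-A^\T}(w-A^\T)^{-1}.
\]
The right-hand side is the Mellin transform of the square-integrable function $s^{-A^\T}\mathbf 1_{(0,t)}(s)$. The result follows from Lemma \ref{l:canon}.
\end{proof}

\section{From the process to the system}\label{s:converse}

Now let $P$ be any positive definite matrix, and let $\phi=w^{-D}U$ be an outer factor of $\Sigma$. On $L$ we have
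\[
\phi(w)=\Sigma(w)\bigl(\phi(1-w)^\T\bigr)^{-1}
\]
almost everywhere. The left-hand side is analytic to the right of $L$ and the right-hand side is meromorphic to its left. Both are locally bounded near $L$. By Morera's theorem, this identity continues $\phi$ meromorphically to $\CC$. The continuation is analytic and invertible on $\Re w\ge\hf$. Put
\[
N_\phi(w)=\phi(w)^{-1}(w+D)\,\phi(w+1),\qquad \Lambda=\langle\phi^{-1}\rangle .
\]
The matrix $\Lambda$ is real, and $\langle\phi\Lambda\rangle=I$ by \eqref{ev}.

\begin{proposition}\label{p:rational}
The matrix $\Lambda$ is invertible. There is a matrix $S$, orthogonally similar to $S_0$, such that $N_\phi$ is the function $N$ attached to $(\Lambda,S)$ by \eqref{N}.
\end{proposition}

\begin{proof}
We first study $N_\phi$ away from the imaginary axis. We have
\[
N_\phi(w)=U(w)^{-1}\,w^D(w+D)(w+1)^{-D}\,U(w+1).
\]
So $N_\phi$ is analytic and $O(|w|)$ on $\Re w\ge\hf$. As $U$ is bounded, Cauchy's estimate gives $U(w+1)-U(w)\to0$ when $w\to+\infty$ through real values. Hence
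\begin{equation}\label{Ninf}
N_\phi(w)/w\to I,\qquad w\to+\infty .
\end{equation}
Substituting $\phi(w)^{-1}=\phi(1-w)^\T\Sigma(w)^{-1}$ and using \eqref{Sigma} and \eqref{Theta}, we find that
\[
N_\phi(w)=-\pi F_0(-w)^\T\bigl[\sin\pi(w-S_0)\bigr]^{-1}F_0(w),\qquad F_0(w)=M^{-1}\Gamma(-w-D)^{-1}\phi(w+1).
\]
In particular, $N_\phi(-w)^\T=-N_\phi(w)$.

Because $\langle\phi\Lambda\rangle=I$, the function $\phi(w+1)\Lambda(w+D)^{-1}-(w+D)^{-1}$ is analytic on $\Re w\ge-\hf$. Also, $\Gamma(-w-D)^{-1}(w+D)^{-1}=-\Gamma(1-w-D)^{-1}$ is entire. So $F(w)=F_0(w)\Lambda(w+D)^{-1}$ is analytic on $\Re w\ge-\hf$. Consider
\[
\Delta(w):=(w-D^\T)^{-1}\Lambda^\T N_\phi(w)\Lambda\,(w+D)^{-1}=\pi F(-w)^\T\bigl[\sin\pi(w-S_0)\bigr]^{-1}F(w).
\]
The first expression shows that $\Delta$ is analytic and $O(|w|^{-1})$ on $|\Re w|\ge\hf$. The second expression and Stirling's formula show that it grows at most polynomially in the strip $|\Re w|\le\hf$.

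The second expression also identifies the poles. Write $S_0=\sum_\kappa\kappa\,\Pi_\kappa$ for the spectral decomposition, so that the $\kappa$ are imaginary and $\Pi_\kappa^\T=\Pi_{-\kappa}$. The poles of $\Delta$ are at most simple and lie at the points $\kappa$, with residues $F(-\kappa)^\T\Pi_\kappa F(\kappa)$. The real matrix $b=\sum_\kappa\Pi_\kappa F(\kappa)$ is such that $b^\T(w-S_0)^{-1}b$ has the same principal parts. By Liouville's theorem the two functions coincide. That is,
\begin{equation}\label{rational}
\Lambda^\T N_\phi(w)\Lambda=(w-D^\T)\,b^\T(w-S_0)^{-1}b\,(w+D).
\end{equation}
Comparison with \eqref{Ninf} gives $b^\T b=\Lambda^\T\Lambda$.

Suppose that $\Lambda u=0$. Then $bu=0$. Applying \eqref{rational} to $u$ and letting $w\to\infty$, we get $b^\T bDu=0$, and hence $\Lambda Du=0$. Thus $\ker\Lambda$ is invariant under $D$, and
\[
u=\langle\phi\Lambda\rangle u=\frac1{2\pi\iu}\oint\phi(w)\Lambda(w-1+D)^{-1}u\dd w=0 .
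\]
So $\Lambda$ is invertible and $Q=b\Lambda^{-1}$ is orthogonal. With $S=Q^\T S_0Q$, the identity \eqref{rational} says that $N_\phi=N$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:kernel}(ii)]
Take the pair from Proposition \ref{p:rational} and its function $Y$. Since $N_\phi=N$, the function
\[
C_1(w)=\Gamma(w+D)\phi(w)Y(w)^{-1}
\]
has period one. It is analytic and bounded on $\Re w\ge\hf$, by \eqref{stirling} and Lemma \ref{l:Y}(ii). It is therefore constant. As $\langle\phi\Lambda\rangle=I$, the equivalence \eqref{normal} gives $C_1=Z^{-1}$. Thus $\phi=\phi_{\Lambda,S}$, which proves existence.

For uniqueness, note that the function $\phi=\phi_{\Lambda,S}$ determines its pair. Indeed, \eqref{normal} and \eqref{ev} give $\Lambda=\langle\phi^{-1}\rangle$, and then $S$ can be read from $N=N_\phi$. Replacing $(\Lambda,S)$ by $(Q\Lambda,QSQ^\T)$ replaces $y$ by $QyQ^\T$, $C$ by $CQ^\T$ and $\phi$ by $\phi Q^\T$. Since outer factors are unique up to an orthogonal right factor, the proof is complete.
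\end{proof}

\section{The bivariate case}\label{s:biv}

\begin{proof}[Proof of Theorem \ref{t:biv}]
We apply Theorem \ref{t:kernel}(i) to the stated pair. We first solve the system, then compute $Z$, and finally check \eqref{Pplus}. Write $d_1=\mu+\epsilon$ and $d_2=\mu-\epsilon$ for the diagonal entries of $D$. Then
\[
A=\begin{pmatrix}d_1&2\nu\\0&d_2\end{pmatrix},\qquad B=\begin{pmatrix}d_1&\omega\\-\sigma&d_2\end{pmatrix},\qquad\Omega=\omega J .
\]
In complex notation, $cB=\beta c+\delta\bar c$ and $cB^\T=\bar\beta c+\delta\bar c$.

\medskip\noindent\emph{The solution.} The differentiation formula for ${}_2F_1$ and Gauss's equation give
\[
f_\zeta'=\zeta h_\zeta,\qquad x(x-1)h_\zeta'=\bar\zeta f_\zeta-\bigl\{\hf-\iu\omega+(1-2\iu\Im\zeta)(x-1)\bigr\}h_\zeta .
\]
Put
\[
p_1=ef_\delta f_\beta,\quad p_2=x(x-1)eh_\delta h_\beta,\quad q_1=(x-1)ef_\delta h_\beta,\quad q_2=(x-1)eh_\delta f_\beta .
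\]
Since $\tau+\nu=\omega$ and $\tau-\nu=\sigma$, the product rule yields
\begin{align*}
(x-1)p_1'&=-(\hf+\iu\omega)p_1+\beta q_1+\delta q_2,& xq_1'&=\bar\beta p_1+\delta p_2-(\hf-\iu\sigma)q_1,\\
(x-1)p_2'&=-(\hf-\iu\omega)p_2+\bar\delta q_1+\bar\beta q_2,& xq_2'&=\bar\delta p_1+\beta p_2-(\hf+\iu\sigma)q_2 .
\end{align*}
Add the complex conjugate of the second line to the first. This shows that $(p_1+\bar p_2,\,q_1+\bar q_2)$ is a row solution of \eqref{system}. It depends real-linearly on $e(x)=c|x-1|^{-1/2-\Omega}$, with coefficients analytic at $x=1$, and has the normalisation in \eqref{frob}. This proves \eqref{bivsol}.

\medskip\noindent\emph{The matrix $Z$.} We have $\Omega+B^\T=B-S=A$. Hence \eqref{system} gives $((x-1)y-xv)'=(v-y)(A-\hf)$. The function $\Psi(x)=((x-1)y-xv)\,x^{A-1/2}$ therefore satisfies
\[
\Psi'(x)=y(x)\,x^{A-3/2}(\hf-A),\qquad \Psi(1+)=0 .
\]
Comparing with \eqref{Z}, we see that $\Psi(\infty)$ exists and that
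\begin{equation}\label{ZPsi}
Z=\pi^{-1/2}\,\Psi(\infty)\,\Lambda\,\Gamma(1-H).
\end{equation}

Assume for the moment that $\mu\notin\{0,\epsilon,-\epsilon\}$. For $\zeta\in\{\delta,\beta\}$ and large $x$, the connection formula for ${}_2F_1$ at infinity \cite[\S15.8]{DLMF} reads
\begin{align*}
2(\Re\zeta)\,f_\zeta(x)&=\zeta\, G(\zeta)\,x^{-\bar\zeta}[1]+\bar\zeta\, G(-\bar\zeta)\,x^{\zeta}[1],\\
2(\Re\zeta)\,x\,h_\zeta(x)&=-\bar\zeta\, G(\zeta)\,x^{-\bar\zeta}[1]+\bar\zeta\, G(-\bar\zeta)\,x^{\zeta}[1].
\end{align*}
Here each $[1]$ stands for a convergent power series in $1/x$ with constant term one. By \eqref{bivsol}, $cy$ and $cv$ are sums of four terms, each being one of the powers $x^{-1/2\pm d_k}$ times a power series in $1/x$. After multiplication by $2\epsilon\mu$, the leading coefficients of two of these terms are as follows:
\[
\begin{array}{c|cc}
&cy&cv\\ \hline
x^{-1/2-d_1}&\delta\beta\Re(cG_1)&-\delta\bar\beta\Re(cG_1)\\[2pt]
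x^{-1/2-d_2}&\iu\beta\Im(c\bar\delta G_2)&-\iu\bar\beta\Im(c\bar\delta G_2)
\end{array}
\]
The coefficients of these two powers in $c(y-v)$ are thus $(\delta/\epsilon)\Re(cG_1)$ and $(\iu/\epsilon)\Im(c\bar\delta G_2)$.

Let $\Lambda_j$ be the $j$th column of $\Lambda$. Then
\[
c\Psi(x)\Lambda_j=x^{d_j-1/2}\,c\bigl((x-1)y-xv\bigr)\Lambda_j
\]
is a series in the real powers $x^{d_j\pm d_k-m}$, $m\ge0$. It has a limit at infinity, which must be its constant term. Under our assumption on $\mu$, the constant term comes only from the power $x^{-1/2-d_j}$ in $c(y-v)$. Using \eqref{ZPsi} and the definition of $\lambda_j$, we obtain
\begin{equation}\label{cZ}
cZ=\frac1{\sin\chi}\left(\Re\frac{cG_1}{|G_1|},\ \Im\frac{c\,\bar\delta G_2}{|\delta G_2|}\right).
\end{equation}
Both sides are continuous in $\mu$, the left-hand side by \eqref{Z} and \eqref{growth}. So \eqref{cZ} also holds for the three excluded values.

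\medskip\noindent\emph{Identification of $C$ and $P$.} Put $r=\sqrt{1-|\gamma|^2}$. The definitions give $\gamma\e^{\iu\pi\epsilon}=\cos\chi+\iu r\sinh\pi\omega$, and hence
\[
r\cosh\pi\omega=\sin\chi,\qquad r\sinh\pi\sigma=r\cos(2\pi\epsilon)\sinh\pi\omega-\sin(2\pi\epsilon)\cos\chi .
\]
By the reflection formula, $\bar\delta\,\overline{G_1}\,G_2$ is a positive multiple of
\[
2\sin\pi(\epsilon-\iu\nu)\cos\pi(\epsilon-\iu\tau)=\sin\pi(2\epsilon-\iu\omega)+\iu\sinh\pi\sigma=-\iu\,\e^{\iu\chi}\,r^{-1}\sin2\pi\epsilon .
\]
Since $0<\epsilon<\hf$, it follows that $\bar\delta G_2/|\delta G_2|=\bar c_1$. Also $G_1/|G_1|=\iu\bar c_2$ and $c_2=\e^{\iu\chi}c_1$. Now \eqref{cZ} gives $c_1Z=(1,0)$ and $c_2Z=(0,1)$. So $C=Z^{-1}$ has the stated rows.

These rows are unit vectors, and $\det C=\sin\chi$. We have $\tan\pi\Omega=J\tanh\pi\omega$ and $CJC^\T=J\det C$. The right-hand side of \eqref{Pplus} therefore has diagonal entries equal to one, and its upper right entry is
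\[
\cos\chi+\iu\sin\chi\tanh\pi\omega=\gamma\e^{\iu\pi\epsilon}.
\]
This is the matrix $P_+$ of the given process.
\end{proof}

\section{Prediction and estimation of a drift}\label{s:appl}

The prediction law is an immediate consequence of Theorems \ref{t:kernel} and \ref{t:inverse}.

\begin{cor}
Let $X$ be a full-rank ofBm and let $t>0$. Given $\mathcal F_t$, the process $(X_T)_{T\ge t}$ is Gaussian, with mean
\[
\EE[X_T\mid\mathcal F_t]=\int_0^tK(T,s)\,s^{A^\T}\dd\mathcal M_s
\]
and with covariance $\int_t^{T\wedge T'}K(T,s)K(T',s)^\T\dd s$ between times $T$ and $T'$.
\end{cor}

The next result gives the statistical meaning of $\Lambda$. For $n=1$ it reduces to the likelihood formula of \cite{NVV}.

\begin{cor}
For $\theta\in\RR^n$, the law of $(X_s+\theta s)_{0\le s\le t}$ has density
\[
\exp\bigl(\theta^\T\Lambda^\T\mathcal M_t-\hf\,\theta^\T\mathcal I_t\theta\bigr),\qquad \mathcal I_t=\int_0^ts^{-D^\T}\Lambda^\T\Lambda\, s^{-D}\dd s,
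\]
with respect to the law of $(X_s)_{0\le s\le t}$. The maximum likelihood estimator $\mathcal I_t^{-1}\Lambda^\T\mathcal M_t$ is unbiased and Gaussian, with covariance $\mathcal I_t^{-1}$. In the setting of Theorem \ref{t:biv},
\[
(\mathcal I_t)_{jj}=\frac{\lambda_j^2\,t^{2-2H_j}}{2-2H_j},\qquad
(\mathcal I_t)_{12}=-\frac{\nu\lambda_1\lambda_2}{\sqrt{\epsilon^2+\nu^2}}\cdot\frac{t^{2-H_1-H_2}}{2-H_1-H_2}.
\]
\end{cor}

\begin{proof}
With $k=K(1,\cdot)$, the rules \eqref{ev} and the identity $\langle\phi\Lambda\rangle=I$ give
\[
\int_0^1k(s)\Lambda s^{-D}\dd s=\bigl\langle(w+D)^{-1}\phi(w)\Lambda\bigr\rangle=I .
\]
By scaling, $\int_0^tK(t,s)\Lambda s^{-D}\dd s=tI$. Adding the drift $\theta t$ to $X$ therefore amounts to adding $\int_0^t\Lambda s^{-D}\theta\dd s$ to $W$. Since $\Lambda s^{-D}=s^{-A}\Lambda$, the result follows from the Cameron--Martin theorem.
\end{proof}

Finally, we give a continuous-time counterpart of the forecasting gain found in \cite{BYZ}. It does not require time-reversibility.

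\begin{cor}
In the setting of Theorem \ref{t:biv}, let $\gamma\ne0$ and $j\in\{1,2\}$. The identity
\[
\EE[X^j_T\mid\mathcal F_t]=\EE[X^j_T\mid X^j_s,\ 0\le s\le t]
\]
holds for all $0<t<T$ if and only if $H_j=\hf$ and $\gamma\e^{\iu\pi\epsilon}$ is real.
\end{cor}

\begin{proof}
Suppose that the identity holds. Let $X^j_t=\int_0^t\tilde K(t,s)\dd\tilde W_s$ be the scalar canonical representation. The variables $\int_t^T\tilde K(T,s)\dd\tilde W_s$, $T>t$, are orthogonal to $\mathcal F_t$. Their closed span contains all increments of $\tilde W$ after time $t$. So $\tilde W$ is an $(\mathcal F_t)$-martingale in the Gaussian space of $W$. It follows that $\mathrm d\tilde W_s=c(s)\dd W_s$ for deterministic unit row vectors $c(s)$, and the $j$th row of $K(t,s)$ is $\tilde K(t,s)c(s)$.

Both kernels are homogeneous of degree $d_j$, so $c$ is almost everywhere constant. The $j$th row of $\phi$ is therefore $c\,\Gamma(w-d_j)/\Gamma(w)$. The relation $(w+D)\phi(w+1)=\phi(w)N(w)$ now gives
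\[
cN(w)=(w-d_j^2/w)\,c .
\]
Letting $w\to\infty$ in \eqref{N}, we get $c\Omega=0$. Hence $\omega=0$, that is, $\gamma\e^{\iu\pi\epsilon}$ is real. As $\gamma\ne0$ and $0<\epsilon<\hf$, this forces $\sigma\ne0$. Then $N$ is regular at $w=0$, and so $d_j=0$.

Conversely, if $\omega=0$, then $P_+=CC^\T$. Taking Fourier transforms shows that \eqref{cov} is the covariance of the causal moving average
\[
\Gamma(D+1)^{-1}\int_\RR\bigl((t-s)_+^D-(-s)_+^D\bigr)C\dd W'_s ,
\]
where $W'$ is a two-sided Brownian motion and $u_+^0=\mathbf 1_{(u>0)}$. If also $H_j=\hf$, then the $j$th component of this process is $c_jW'_t$. Both forecasts are then equal to $X^j_t$.
\end{proof}

\end{document}
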